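\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theo}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\gll}{\mathfrak{gl}}
\newcommand{\HH}{\mathit{HH}}
\newcommand{\HHH}{\overline{\mathit{HHH}}}
\newcommand{\syf}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\kup}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title[The $\gll_0$-homology of a knot]{The $\gll_0$-homology of a knot is its
reduced triply graded homology}
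\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Robert and Wagner that $\gll_0$-homology
is a knot invariant which categorifies the Alexander polynomial and is the limit
of a spectral sequence starting at reduced triply graded homology. The proof
shows that this spectral sequence always degenerates.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Context}

The Alexander polynomial is the specialization at $a=1$ of the HOMFLY--PT
polynomial, and the latter is the Euler characteristic of the reduced triply
graded homology $\HHH$ of Khovanov and Rozansky \cite{KR,Kho}. Dunfield, Gukov
and Rasmussen \cite{DGR} proposed that this specialization comes from a
differential on $\HHH$.

Robert and Wagner \cite{RW} used an evaluation of foams to attach a bigraded
$\QQ$-vector space $H_{\gll_0}(\beta)$ to a braid closure diagram $\beta$ with a
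base point. They proved that it is a knot invariant categorifying the Alexander
polynomial, and that a spectral sequence leads from $\HHH$ to it. The main
obstacle in their proof is the base point. They handle it with a modified Markov
theorem, a skein-theoretic computation of the dimensions of the state spaces, and
a further computation, involving quantum Pell numbers, for a base point on the
second strand from the right.

Beliakova, Putyra, Robert and Wagner \cite{BPRW} then built a second spectral
sequence, from $H_{\gll_0}$ to knot Floer homology. They report a computation of
Marino, adapted from \cite{Mar}, showing that the first one degenerates for the
torus knot $T(3,4)$. Recent work \cite{BM} uses the first one to view
$H_{\gll_0}$ as a subquotient of $\HHH$.

\subsection*{Main result}

We reprove the theorem of \cite{RW} by means of a stronger statement, which we
have not found in the literature.

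\begin{theo}[Theorem~\ref{thm:main}]
Let $\beta$ be a braid closure diagram of a knot $K$, with a base point on any
strand. Then $H_{\gll_0}(\beta)$ is isomorphic to $\HHH(K)$ with its $a$-grading
forgotten. In particular it is a knot invariant categorifying the Alexander
polynomial. There is a spectral sequence with first page $\HHH(K)$ converging to
$H_{\gll_0}(K)$, and it degenerates at that page.
\end{theo}

No Markov move, motion of the base point or dimension count has to be checked.
From \cite{RW} we take only definitions, in the foam-free form given there. From
link homology we use the invariance of $\HHH$ and a freeness lemma of Rasmussen,
whose short proof we recall.

\subsection*{Details of the proof}

The complex $\HH(\beta)$ which computes $\HHH$ has a differential $d$ coming from
the hypercube of resolutions. In \cite{RW}, following an idea of Cautis
\cite{Cau}, it is given a second differential $d_0$. We compute the homology of
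$d+d_0$ in two ways.

First, $d+d_0$ is conjugate to $d$. Since the diagram has one component, a
constant vector field gives a homotopy from $d_0$ to a sum of operators located
at the crossings, and a change of basis at each crossing absorbs these into $d$.
This is an analogue of Jaeger's argument \cite{Jae} that totally twisted Khovanov
homology of a knot is untwisted. The local identity behind it is a form of the
exterior forcing relation of \cite[Section~3.5]{GH} and \cite{HM}. Vector fields
were made to act on Koszul resolutions of Soergel bimodules in \cite{KRWitt}.

Second, at each vertex of the hypercube, $d_0$ gives a free resolution of the
$\gll_0$ state space. For a base point on the rightmost strand this is proved in
\cite[Section~5]{RW} by skein theory. We obtain it for all base points from
commutative algebra: the complex is exact by the acyclicity lemma, it is
self-dual, and the resulting pairing is the one defining the state space.
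Applying the acyclicity lemma to a second differential on Koszul homology is an
idea from the theory of approximation complexes \cite{HSV}.

\begin{itemize}
\item Section~\ref{sec:reminder} recalls the two homologies.
\item Section~\ref{sec:remove} conjugates $d+d_0$ to $d$.
\item Section~\ref{sec:state} identifies the homology of $d_0$.
\item Section~\ref{sec:main} deduces the theorem and some consequences.
\item Section~\ref{sec:examples} contains examples.
\item Appendix~\ref{sec:free} recalls the proof of Rasmussen's lemma.
\end{itemize}

\section{A reminder of the two homologies}\label{sec:reminder}

In this section both complexes are written in terms of one polynomial ring.
Coefficients are rational throughout. References to \cite{RW} follow the
numbering of its first arXiv version.

\subsection{States and Soergel bimodules}

Let $\beta$ be a braid closure diagram on $k$ strands with a base point, and put
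$r=k-1$. Cut it along the ray through the base point, so that it becomes a braid
oriented upwards. The base point is the bottom endpoint of some index
$\star\in\{1,\dots,k\}$. Number the crossings $1,\dots,n$ from bottom to top;
$n_+$ of them are positive and $n_-$ are negative.

\begin{notation}
The crossings divide the braid into \emph{edges}, and each edge carries a
variable. The bottom edges carry $x_1,\dots,x_k$ and the top edges
$x'_1,\dots,x'_k$. At crossing $j$ we write $a_j,b_j$ for the variables of the
left and right incoming edges, and $a'_j,b'_j$ for those of the left and right
outgoing edges. Thus $b_j$ and $a'_j$ lie on the same strand. Put
\[
 p_l=x_1^l+\dots+x_k^l,\qquad R=\QQ[x_1,\dots,x_k]/(p_1).
\]
Let $P$ be the ring of polynomials in all edge variables modulo $p_1=0$ and
$a_j+b_j=a'_j+b'_j$ for all $j$. It is the polynomial ring $R[a'_1,\dots,a'_n]$.
Finally put
\[
 u_j=a'_j-b_j,\qquad w_j=a'_j-a_j,\qquad\text{so that}\quad
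 u_jw_j=a_jb_j-a'_jb'_j .
\]
\end{notation}

\begin{dfn}
A \emph{state} $s$ replaces each crossing by a \emph{smoothing} or a
\emph{dumbbell}. Let $m(s)$ be the number of dumbbells, and let $h(s)$ be the
number of smoothed positive crossings minus the number of smoothed negative
ones. The \emph{reduced Soergel bimodule} of $s$ is the ring
\[
 B_s=P/(f_1,\dots,f_n),\qquad
 f_j=\begin{cases}w_j&\text{at a smoothing,}\\
 u_jw_j&\text{at a dumbbell.}\end{cases}
\]
We regard it as an $R$-algebra through the bottom variables.
\end{dfn}

Each $f_j$ is monic in $a'_j$ with coefficients in $R[a'_1,\dots,a'_{j-1}]$. Hence
$f_1,\dots,f_n$ is a regular sequence, and $B_s$ is free of finite rank over $R$.

The arrows of the hypercube go from dumbbell to smoothing at a positive crossing,
where the map is the projection (\emph{unzip}). They go from smoothing to
dumbbell at a negative crossing, where the map is multiplication by $u_j$
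(\emph{zip}). To fix signs, take odd variables $\tau_1,\dots,\tau_n$ and let
$\tau_s$ be the ordered product of the $\tau_j$ over the arrows leaving $s$. The
differential $d$ on $\bigoplus_sB_s\tau_s$ is the sum over $j$ of the zip or unzip
at $j$ composed with $\partial_{\tau_j}$. All odd variables below anticommute, and
$\partial_\tau$ denotes the left derivative with respect to $\tau$.

\subsection{The $\gll_0$-complex}

\begin{dfn}
A \emph{coloring} $c$ of $s$ assigns one of $x_1,\dots,x_k\in R$ to every edge.
It must be bijective on the bottom edges, and $(c(a'_j),c(b'_j))$ must equal
$(c(a_j),c(b_j))$ or, at a dumbbell only, $(c(b_j),c(a_j))$. It is \emph{closed}
if $c(x'_i)=c(x_i)$ for all $i$, and \emph{standard} if $c(x_i)=x_i$ for all $i$.
A coloring defines a ring map $c\colon B_s\to R$. For $F\in B_s$ put
\[
 \kup{F}_\infty=\sum_{c\text{ closed}}\frac{c(F)}{Q(c)},\qquad
 Q(c)=\prod_{j\text{ dumbbell}}\bigl(c(a'_j)-c(b'_j)\bigr).
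\]
This is an element of $R$ (see \eqref{eq:eval} below). Let $\kup F_1$ be its
constant term. The \emph{state space} of $s$ is
\[
 \syf_0(s)=B_s\big/\bigl\{F : \kup{x_\star^{k-1}FG}_1=0
 \text{ for all }G\in B_s\bigr\}.
\]
The $\gll_0$-complex is $C_{\gll_0}(\beta)=\bigoplus_s\syf_0(s)\tau_s$ with the
differential induced by $d$, and $H_{\gll_0}(\beta)$ is its homology. A polynomial
of degree $e$ in $\syf_0(s)$ has $q$-degree $2e+r-m(s)-h(s)$ and $t$-degree $h(s)$.
\end{dfn}

That $d$ descends to the state spaces is part of the construction in \cite{RW}.
It also follows from Proposition~\ref{prop:state}.

\begin{rmk}\label{rmk:compare}
This is the foam-free definition of \cite[Sections~2.5, 3.2 and~4.1]{RW}, with
redundant variables removed. There the colors are algebraically independent, the
edge variables satisfy no relations, and thick edges carry symmetric
polynomials. The quotient is the same: a symmetric polynomial may be moved from a
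thick edge to its two outgoing edges, the relations at the crossings vanish on
every coloring, and multiples of $p_1$ evaluate to polynomials with no constant
term. The invariant of \cite{RW} is computed after moving the base point to the
rightmost strand by \emph{rectification}. This produces another diagram of the
same knot, so it is covered by our statements.
\end{rmk}

\subsection{Triply graded homology and the differential $d_0$}

Let $\Lambda$ be the exterior algebra on $\theta_1,\dots,\theta_k$ modulo
$\theta_1+\dots+\theta_k$. On $\K_s=B_s\otimes\Lambda$ define two $B_s$-linear odd
derivations by
\[
 \partial\theta_i=x_i-x'_i,\qquad
 d_0\theta_i=\begin{cases}1/k&\text{if }i\neq\star,\\
 1/k-1&\text{if }i=\star.\end{cases}
\]
The homology of $(\K_s,\partial)$ is the Hochschild homology $\HH(B_s)$. The
operators $\partial$, $d$ and $d_0$ on $\bigoplus_s\K_s\tau_s$ square to zero and
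anticommute. So $d$ and $d_0$ act on
\[
 \HH(\beta)=\bigoplus_s\HH(B_s)\tau_s .
\]
If $\star=k$ then $d_0(\theta_i-\theta_k)=1$ for $i<k$, and $d_0$ is the
differential of \cite[Section~5]{RW}.

An element of $B_s\otimes\Lambda^\ell$ with coefficients of polynomial degree $e$
has \emph{Hochschild degree} $\ell$ and $(a,q,t)$-degree
\[
 \bigl(2\ell-r-n_++n_-,\quad 2e+r-m(s)-h(s),\quad h(s)-\ell\bigr).
\]
Thus $d$ has degree $(0,0,1)$ and $d_0$ has degree $(-2,0,1)$, as in \cite{BPRW}.

\begin{thm}[{\cite{KR,Kho}; see also \cite{Ras,Rou}}]\label{thm:KR}
Up to isomorphism, the triply graded space $H(\HH(\beta),d)$ depends only on the
link $L$ represented by $\beta$; it is the reduced triply graded homology
$\HHH(L)$. Its Euler characteristic is the HOMFLY--PT polynomial $\mathcal P$,
with $a\mathcal P(L_+)-a^{-1}\mathcal P(L_-)=(q-q^{-1})\mathcal P(L_0)$ and
$\mathcal P(\mathrm{unknot})=1$.
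\end{thm}

The overall shift of the gradings differs between these sources. Ours is checked
in Example~\ref{exa:unknot}.

\section{Removing the differential $d_0$}\label{sec:remove}

This section proves the following proposition.

\begin{prop}\label{prop:remove}
Suppose that $\beta$ represents a knot. There is an automorphism $g$ of the
vector space $\HH(\beta)$ which preserves the $q$- and $t$-degrees, such that
$g-\mathrm{id}$ strictly lowers Hochschild degree and
\[
 (d+d_0)\,g=g\,d .
\]
\end{prop}

\subsection{A resolution of the hypercube}

Take further odd variables $\xi_1,\dots,\xi_n$. To each resolution of crossing $j$
assign two elements, as follows.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 &\text{dumbbell}&\text{smoothing}\\\hline
 \text{positive crossing}&\tau_j,\quad u_j\xi_j\tau_j&1,\quad \xi_j\\\hline
 \text{negative crossing}&1,\quad u_j\xi_j&u_j\tau_j,\quad u_j\xi_j\tau_j
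\end{array}
\end{equation}
Inside $P\otimes\Lambda\otimes\Lambda(\xi_1,\tau_1,\dots,\xi_n,\tau_n)$, let $\M_s$ be
the $(P\otimes\Lambda)$-span of the products having, for each $j$, one factor from
the cell selected by $s$. These products are nonzero multiples of distinct
monomials, so they form a basis of $\M=\bigoplus_s\M_s$ over $P\otimes\Lambda$.

The table shows that $\M$ is stable under all $\partial_{\xi_j}$ and
$\partial_{\tau_j}$. Define $\partial$ and $d_0$ on $\M$ by the same formulas as
before, acting on the $\theta_i$ only, and put
\[
 \widetilde\partial=\partial+\sum_jw_j\partial_{\xi_j},\qquad
 d=\sum_j\partial_{\tau_j}.
\]
The operators $\widetilde\partial$, $d$ and $d_0$ square to zero and anticommute.

\begin{lem}\label{lem:model}
We have $H(\M,\widetilde\partial)\simeq\HH(\beta)$, compatibly with $d$ and $d_0$.
\end{lem}

\begin{proof}
In each cell of \eqref{eq:table}, the operator $w_j\partial_{\xi_j}$ kills the
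first element and sends the second to $f_j$ times the first. So
$(\M_s,\widetilde\partial)$ is the tensor product over $P$ of the Koszul complex of
the regular sequence $f_1,\dots,f_n$ with the bounded free complex
$(P\otimes\Lambda,\partial)$. Consider the $(P\otimes\Lambda)$-linear map
$\M_s\to\K_s\tau_s$ which sends the product of the first elements to $\tau_s$ and
kills the other products. It is therefore a quasi-isomorphism, and it commutes
with $d_0$. It commutes with $d$ because $\partial_{\tau_j}$ preserves the number of
$\xi$'s and acts on first elements by $\tau_j\mapsto1$ (unzip) or
$u_j\tau_j\mapsto u_j$ (zip).
\end{proof}

On $\M$, the Hochschild degree counts the $\theta$'s and the $\xi$'s. The map of
Lemma~\ref{lem:model} preserves $(q,t)$-degrees if $1$ is placed in degree
$(r-n,n_+)$, each edge variable contributes $(2,0)$, and each of
$\theta_i,\xi_j,\tau_j$ contributes $(0,-1)$.

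\subsection{A vector field and a change of basis}

\begin{proof}[Proof of Proposition~\ref{prop:remove}]
Travel along the knot from the base point, and number the strands of the braid
$0,1,\dots,r$ in the order in which they are met. Define a derivation $D$ of $P$
by sending every edge variable on strand $\nu$ to the constant $(\nu-r/2)/k$. This
respects the relations of $P$. Moreover
\[
 D(u_j)=0,\qquad D(w_j)=:\gamma_j\in\QQ,\qquad D(x_i-x'_i)=d_0\theta_i .
\]
The first equality holds because $a'_j$ and $b_j$ lie on the same strand. The last
holds because, in passing from $x'_i$ to $x_i$, the strand number increases by $1$
if $i\ne\star$ and decreases by $k-1$ if $i=\star$.

Let $D$ act on coefficients. It preserves $\M$ since $D(u_j)=0$, and
\[
 D\widetilde\partial-\widetilde\partial D=d_0+\sum_j\gamma_j\partial_{\xi_j}.
\]
The left-hand side sends cycles to boundaries. Hence, on
$H(\M,\widetilde\partial)$,
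\begin{equation}\label{eq:local}
 d+d_0=\sum_j\bigl(\partial_{\tau_j}-\gamma_j\partial_{\xi_j}\bigr).
\end{equation}

Now let $g$ be the algebra automorphism which fixes $P\otimes\Lambda$ and the
$\tau_j$, and sends $\xi_j$ to $\xi_j+\gamma_j\tau_j$. It fixes $\xi_j\tau_j$, so $g$
and $g^{-1}$ preserve the $\QQ$-span of each row of \eqref{eq:table}. Thus $g$ is
an automorphism of $\M$. Checking on generators, we find
\[
 \partial g=g\partial,\qquad \partial_{\xi_j}g=g\,\partial_{\xi_j},\qquad
 (\partial_{\tau_j}-\gamma_j\partial_{\xi_j})\,g=g\,\partial_{\tau_j}.
\]
So $g$ commutes with $\widetilde\partial$, and by \eqref{eq:local} the induced
automorphism of $\HH(\beta)$ satisfies $(d+d_0)g=gd$. The statements on degrees
hold because $g-\mathrm{id}$ replaces some $\xi$'s by $\tau$'s.
\end{proof}

\section{State spaces and Hochschild homology}\label{sec:state}

Throughout this section the state $s$ is fixed and $\star$ is arbitrary. We write
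$B$, $\K$ and $H=\bigoplus_{\ell=0}^rH_\ell$ for $B_s$, $\K_s$ and $\HH(B_s)$. Then
$H$ is a graded-commutative $R$-algebra, $d_0$ is an $H_0$-linear odd derivation
of $H$, and
\[
 A=H_0/d_0H_1
\]
is a quotient ring of $B$. Our goal is the following.

\begin{prop}\label{prop:state}
The complex $(H,d_0)$ is exact in positive Hochschild degrees, and the quotients
$A$ and $\syf_0(s)$ of $B$ are equal.
\end{prop}

For $k=1$ all these spaces are $\QQ$, so we assume $k\geq2$. We use three known
facts.
\begin{enumerate}
\item[(F1)] $H$ is a free $R$-module of finite rank
\cite[Proposition~4.6]{Ras}. See Appendix~\ref{sec:free}.
\item[(F2)] Let $0\to N_r\to\dots\to N_0\to0$ be a complex of finitely generated
graded free modules over a polynomial ring in $r$ variables. If its homology is
finite dimensional, then it is exact except at $N_0$. This is a case of the
acyclicity lemma of Peskine and Szpiro \cite{PS}.
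\item[(F3)] The quotient of $\QQ[z_1,\dots,z_r]$ by the first $r$ power sums is the
cohomology ring of the variety of complete flags in $\mathbb C^r$. So it is finite
dimensional, its top degree is $\binom r2$, its top component is a line, and
multiplication into that line is a perfect pairing.
\end{enumerate}

\subsection{Duality}

For $F\in B$ put
\[
 \tr(F)=\sum_{c\text{ standard}}\frac{c(F)}{Q(c)},
\]
where the colorings need not be closed. Define $\tr$ on
$\K_r=B\otimes\Lambda^r$ by $\tr(F\theta_1\cdots\theta_r)=\tr(F)$. Note that
$H_r\subset\K_r$.

\begin{lem}\label{lem:dual}
The map $\tr$ takes values in $R$. The pairing $(y,z)\mapsto\tr(yz)$ between
$H_\ell$ and $H_{r-\ell}$ is perfect over $R$, and $d_0$ is self-adjoint for it up
to sign.
\end{lem}

\begin{proof}
The ring $B$ is built from $R$ by one extension $S\subset S[a']/((a'-a)(a'-b))$ for
each dumbbell. Such an extension has basis $1,a'$. The form
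$F_0+F_1a'\mapsto F_1$ gives a perfect pairing on it, since the Gram matrix has
determinant $-1$. After any specialization of $S$ into a field which keeps $a$ and
$b$ distinct, this form is
\[
 F\longmapsto\frac{F(a)}{a-b}+\frac{F(b)}{b-a},
\]
and each denominator is the corresponding value of $a'-b'$. So $\tr$ is the
composite of these forms. It therefore takes values in $R$ and gives a perfect
pairing on $B$, hence between $\K_\ell$ and $\K_{r-\ell}$.

If $y\in\K_\ell$ and $z\in\K_{r+1-\ell}$ then $yz=0$. By the Leibniz rule,
$\partial$ and $d_0$ are self-adjoint up to sign. Finally $(\K,\partial)$ is a
bounded complex of free $R$-modules with free homology, by (F1). It is therefore
split, and the homology of its dual is the dual of its homology.
\end{proof}

\subsection{Recovering the evaluation}

For $1\leq l\leq r$ put
\[
 \eta_l=\frac1{l+1}\sum_{i=1}^k
 \bigl(x_i^l+x_i^{l-1}x'_i+\dots+(x'_i)^l\bigr)\,\theta_i\ \in\ \K_1 .
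\]
The coefficients are the divided differences familiar from matrix
factorizations. In $B$, a symmetric polynomial has the same value on the bottom
and on the top variables, so $\partial\eta_l=0$. In $H_0$ we have $x'_i=x_i$, so
$d_0\eta_l$ is the image of
\[
 \rho_l=p_l/k-x_\star^l\ \in\ R .
\]
Since $\rho_1=-x_\star$, the ring
\[
 C=R/(\rho_1,\dots,\rho_r)=\QQ[x_1,\dots,x_k]/(x_\star,p_1,\dots,p_r)
\]
is the ring of (F3) in the variables $x_i$, $i\neq\star$. In particular
$\rho_1,\dots,\rho_r$ is a regular sequence in $R$.

Let $\Delta=\det(x_i^l-x_k^l)_{1\leq i,l\leq r}$, which is
$\pm\prod_{i<j}(x_i-x_j)$. Define $T\colon B\to R$ and $\lambda\colon R\to\QQ$ by
\[
 T(F)=\tr(F\eta_1\cdots\eta_r),\qquad
 \lambda(f)=\text{the constant term of }
 \sum_{\pi\in S_k}\pi\Bigl(\frac{x_\star^{r}f}{\Delta}\Bigr).
\]
The last sum is a polynomial, because antisymmetric polynomials are divisible by
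$\Delta$. The map $T$ is $R$-linear.

\begin{lem}\label{lem:eval}
For $F\in B$ we have $\kup{x_\star^{k-1}F}_1=\lambda(T(F))$.
\end{lem}

\begin{proof}
Write $\eta_1\cdots\eta_r=\delta\,\theta_1\cdots\theta_r$ with $\delta\in B$. This is a
cycle, so $(x_i-x'_i)\delta=0$ for all $i$. Hence $c(\delta)=0$ if $c$ is not
closed. If $c$ is closed and standard, it sends $\eta_l$ to
$\sum_{i\leq r}(x_i^l-x_k^l)\theta_i$, so $c(\delta)=\Delta$. Therefore
\[
 T(F)=\Delta\sum_{c\text{ closed and standard}}\frac{c(F)}{Q(c)} .
\]
Every closed coloring is obtained in exactly one way by permuting the colors of
a closed standard one. Thus
\begin{equation}\label{eq:eval}
 \kup F_\infty=\sum_{\pi\in S_k}\pi\bigl(T(F)/\Delta\bigr).
\end{equation}
Apply this to $x_\star^rF$.
\end{proof}

\begin{lem}\label{lem:lambda}
The form $\lambda$ factors through $C$, and the pairing
$(f,f')\mapsto\lambda(ff')$ on $C$ is nondegenerate.
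\end{lem}

\begin{proof}
We have $\lambda(f)=0$ whenever $x_\star^rf$ lies in the ideal generated by
symmetric polynomials without constant term. This ideal contains the $p_l$. It
also contains $x_\star^k$, as one sees by expanding $\prod_i(x_\star-x_i)=0$. So
$\lambda$ factors through $C$. It vanishes outside degree $\binom k2-r=\binom r2$.
If $z_1,\dots,z_r$ are the variables other than $x_\star$, the antisymmetrization
of $x_\star^rz_1^{r-1}z_2^{r-2}\cdots z_{r-1}$ is $\pm\Delta$, so $\lambda\neq0$. Now
apply (F3).
\end{proof}

\subsection{Identification of the state space}

\begin{proof}[Proof of Proposition~\ref{prop:state}]
For $y\in H$ we have $d_0(\eta_ly)+\eta_l\,d_0y=\rho_ly$. So the homology of
$(H,d_0)$ is a finitely generated $C$-module, and is finite dimensional. By (F1)
and (F2), $(H,d_0)$ is a free resolution of $A$ over $R$. This is the first
assertion.

For a finitely generated $C$-module $N$, put $E(N)=\Ext_R^r(N,R)$. Such a module
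has finite length, so $\Ext_R^{r-1}(N,R)=0$. Hence the contravariant functor $E$ is
left exact. Pulling back along the maps $C\to N$, $1\mapsto G$, for $G\in N$, gives
a natural map
\begin{equation}\label{eq:rees}
 E(N)\longrightarrow\Hom_C(N,E(C)).
\end{equation}
It is bijective when $N$ is free over $C$, and both sides are left exact. Using a
presentation of $N$, we see that it is always bijective.

We compute \eqref{eq:rees} for $N=A$.
\begin{itemize}
\item $E(A)$ is the cokernel of $\Hom_R(H_{r-1},R)\to\Hom_R(H_r,R)$. By
Lemma~\ref{lem:dual} this is the cokernel of $d_0\colon H_1\to H_0$. So
$E(A)\simeq A$, with $F$ corresponding to the class of $z\mapsto\tr(Fz)$.
\item The Koszul complex $R\otimes\Lambda(\epsilon_1,\dots,\epsilon_r)$, with
$\epsilon_l\mapsto\rho_l$, resolves $C$. Evaluation on $\epsilon_1\cdots\epsilon_r$
gives $E(C)\simeq C$.
\item For $G\in H_0$, the map $C\to A$, $1\mapsto G$, lifts to the chain map
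$\epsilon_{l_1}\cdots\epsilon_{l_i}\mapsto G\,\eta_{l_1}\cdots\eta_{l_i}$ between these
resolutions.
\end{itemize}
It follows that $T$ induces a $C$-linear map $A\to C$, and that \eqref{eq:rees} is
the isomorphism
\[
 A\longrightarrow\Hom_C(A,C),\qquad F\longmapsto\bigl(G\mapsto T(FG)\bigr).
\]
By Lemmas~\ref{lem:eval} and~\ref{lem:lambda}, the pairing
$\kup{x_\star^{k-1}FG}_1=\lambda(T(FG))$ on $B$ therefore factors through $A$. It is
nondegenerate on $A$. Indeed, if $F\neq0$ in $A$, there is $G$ with $T(FG)\neq0$ in
$C$, and then $f\in C$ with $\lambda(T(FGf))=\lambda(fT(FG))\neq0$. So the radical of
the pairing on $B$ is exactly the kernel of $B\to A$.
\end{proof}

\section{$\gll_0$ knot homology}\label{sec:main}

\subsection{Invariance and the spectral sequence}

\begin{thm}\label{thm:main}
Let $\beta$ be a braid closure diagram of a knot $K$, with any base point.
\begin{enumerate}
\item There is an isomorphism of $(q,t)$-graded vector spaces
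$H_{\gll_0}(\beta)\simeq\HHH(K)$. In particular $H_{\gll_0}(\beta)$ depends only on
$K$, and its graded Euler characteristic is the Alexander polynomial of $K$.
\item The filtration of $(\HH(\beta),d+d_0)$ by Hochschild degree gives a spectral
sequence with first page $\HHH(K)$ which converges to $H_{\gll_0}(K)$. All its
differentials from the first page on vanish.
\end{enumerate}
\end{thm}

\begin{proof}
Consider the map $(\HH(\beta),d+d_0)\to C_{\gll_0}(\beta)$ which kills positive
Hochschild degrees and projects $\HH_0(B_s)$ onto $\syf_0(s)$. By
Proposition~\ref{prop:state} it is a chain map, and it is a quasi-isomorphism for
$d_0$ at each vertex of the hypercube. Filtering by $h(s)$ shows that it is a
quasi-isomorphism. It preserves $(q,t)$-degrees. With
Proposition~\ref{prop:remove} we obtain
\[
 H_{\gll_0}(\beta)\simeq H(\HH(\beta),d+d_0)\simeq H(\HH(\beta),d)=\HHH(K).
\]
The rest of (1) follows from Theorem~\ref{thm:KR}, since the Alexander polynomial
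is $\mathcal P$ at $a=1$.

The filtration by Hochschild degree is finite. Since $d$ preserves this degree
and $d_0$ lowers it, the spectral sequence starts at $H(\HH(\beta),d)$ and
converges to $H(\HH(\beta),d+d_0)$. The map $g$ is an isomorphism of filtered
complexes from $(\HH(\beta),d)$ to $(\HH(\beta),d+d_0)$. The spectral sequence of
the former degenerates at the first page, and hence so does that of the latter.
\end{proof}

\subsection{Consequences}

\begin{rmk}
Theorem~\ref{thm:main} answers two questions raised in \cite[Sections~4.1
and~5]{RW}. Rectification does not change the homology of a knot diagram, and
every page of the spectral sequence is a knot invariant.
\end{rmk}

\begin{rmk}
In \cite{BPRW} there is a spectral sequence from $H_{\gll_0}(K)$ to knot Floer
homology. Over $\QQ$, its first page can now be read as $\HHH(K)$ with the
$a$-grading forgotten. So a single spectral sequence connects these two
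theories. We make no claim about how its differentials interact with the
$a$-grading.
\end{rmk}

\begin{rmk}
Proposition~\ref{prop:state} holds for links, but Proposition~\ref{prop:remove}
needs a knot in order to define $D$. Both proofs divide by integers, and we claim
nothing in positive characteristic.
\end{rmk}

\section{Examples}\label{sec:examples}

\begin{exa}\label{exa:unknot}
Take $k=2$, $\star=2$ and one crossing, and put $\theta=\theta_1-\theta_2$, so that
$d_0\theta=1$. The Hochschild homology of the smoothing has $R$-basis $1,\theta$,
and that of the dumbbell has $R$-basis $1,u\theta$.

If the crossing is positive, $\HH(\beta)$ has basis $1,\theta,\tau,u\theta\tau$, and
the substitution $\theta\mapsto\theta-\tau$ conjugates $d$ to $d+d_0$. The homology of
$d$ is spanned by $\theta$. If the crossing is negative, the homology of $d$ is
spanned by the class of $1$ on the dumbbell. Both classes have degree $(0,0,0)$.
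The shift caused by a stabilization depends only on its sign, so this confirms
the normalization in Theorem~\ref{thm:KR}.
\end{exa}

\begin{exa}
For the right-handed trefoil, $\HHH$ has Poincar\'e polynomial
$a^{-2}q^2+a^{-4}t+a^{-2}q^{-2}t^2$. Setting $a=1$ gives $q^2+t+q^{-2}t^2$, the value
computed directly in \cite[Section~7]{RW}. For $T(3,4)$, the space $\HHH$ has
dimension $11$, and the gradings alone would allow one cancellation \cite{BPRW}.
Theorem~\ref{thm:main} gives $\dim H_{\gll_0}(T(3,4))=11$, in agreement with
Marino's computation.
\end{exa}

\appendix
\section{Freeness of Hochschild homology}\label{sec:free}

For the reader's convenience we recall why (F1) holds. The result and the method
are Rasmussen's \cite[Proposition~4.6]{Ras}; see also \cite{WW}.

Work over $\widetilde R=\QQ[x_1,\dots,x_k]$, without the relations $p_1=0$ and
$\sum\theta_i=0$. This replaces $H$ by two copies of $H\otimes\QQ[p_1]$, which does
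not affect freeness. Let $\mathsf B_i$ be the bimodule of a dumbbell between
strands $i$ and $i+1$. For a word $\underline i$ in $1,\dots,k-1$, let
$H(\underline i)$ be the Hochschild homology of the corresponding tensor product.
It is a finitely generated graded $\widetilde R$-module. Call $\underline i$
\emph{good} if this module is free, that is, if $p_1,\dots,p_k$ is a regular
sequence on it. Symmetric polynomials act in the same way at every height of the
diagram. So, by the trace property of Hochschild homology, goodness is invariant
under cyclic rotation of the word.

We prove that all words are good by induction on $k$, the case $k=1$ being clear,
and then on the length. Up to grading shifts of the summands, there are
Soergel's isomorphisms (see \cite{EK})
\begin{gather*}
 \mathsf B_i\mathsf B_i\simeq\mathsf B_i\oplus\mathsf B_i,\qquad
 \mathsf B_i\mathsf B_j\simeq\mathsf B_j\mathsf B_i\quad(|i-j|>1),\\
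 \mathsf B_i\mathsf B_{i+1}\mathsf B_i\oplus\mathsf B_{i+1}\simeq
 \mathsf B_{i+1}\mathsf B_i\mathsf B_{i+1}\oplus\mathsf B_i .
\end{gather*}
Graded summands of free modules are free. So, by induction on the length, braid
moves preserve goodness, and a word with two equal consecutive letters is good.
By Tits' solution of the word problem in $S_k$, braid moves turn any word either
into one with two equal consecutive letters, or into a reduced word containing
the letter $k-1$ at most once. In the second case, rotate the word so that this
letter, if present, comes last. Let $\underline i'$ be the word on $k-1$ strands
obtained by deleting it.

At the top of the diagram, let $a,b$ be the incoming and $a',b'$ the outgoing
variables on the last two strands. This piece is resolved by the Koszul complex
of $(a+b-a'-b',\,b-b')$ if the letter is absent, and of
$(a+b-a'-b',\,ab-a'b')$ if it is present. Closing the last strand sets
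$b=b'=x_k$. In both cases we get a complex isomorphic to the Koszul complex of
$(a-a',0)$. Hence $H(\underline i)$ is a sum of two shifted copies of
$H(\underline i')\otimes\QQ[x_k]$, which is free by induction on $k$.

\end{document}
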